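\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\Lap}{\mathrm{Lap}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\Offline}{\textsc{OfflinePCPD}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\title{A Short Proof of Accuracy for\\ Differentially Private Change-Point Detection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A change in the distribution of a data sequence can be located privately by adding Laplace noise to the log-likelihood of each candidate time and reporting the largest. The main theorem of Cummings, Krehbiel, Mei, Tuo and Zhang bounds the error of this estimator independently of the length of the sequence. We give a short proof of that theorem, with better constants. We compare distant candidates with the first index, counting from the true change-point, that receives a large noise value. The analysis then consists of one geometric waiting time, one maximal inequality and one geometric series. The same argument covers unbounded likelihood ratios, and it closes a gap in the original treatment of the noise.
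\end{abstract}

\section{Introduction}

In the \emph{change-point detection problem}, independent observations follow a distribution $P_0$ before an unknown time $k^*$ and a distribution $P_1$ from then on, and the task is to estimate $k^*$. When the observations are records about people, such as hospital admissions, the estimate should reveal little about any one of them.

\emph{Differential privacy} makes this requirement precise. Cummings, Krehbiel, Mei, Tuo and Zhang \cite{CKMTZ} meet it with the algorithm \Offline, which perturbs the log-likelihood $\ell(k)$ of every candidate $k$ by independent Laplace noise and outputs the maximizer. Their main theorem gives finite-sample error bounds for this algorithm and for the non-private maximum likelihood estimator (MLE).

We prove that theorem by a short argument based on the following observation. A distant candidate can be the output only if it beats \emph{every} candidate near $k^*$, so we may choose its opponent. The true change-point is a poor choice, because its noise is only of typical size. We choose the first index whose noise exceeds a suitable level. This index is independent of the data, so the problem starts afresh there, with a head start that exactly pays for a union bound over all distant candidates.

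\subsection{Related work}

The view of the log-likelihood as two random walks leaving $k^*$ is classical \cite{Hinkley}. Ferger \cite{Ferger} used martingale maximal inequalities to obtain tail bounds for change-point estimators. For the MLE considered here, Yadav, Cadir, Shkel and Gastpar \cite{YCSG} used an exponential martingale to obtain a bound in terms of Chernoff information. Our treatment of the MLE is that same method, and we claim no novelty for it. Their private algorithms randomize the individual observations and are different from \Offline. Canonne et al.\ \cite{CKMSU} achieve optimal private accuracy, up to constants, with yet another algorithm, based on a reduction to hypothesis testing.

The only earlier analysis of \Offline\ that we know is that of its authors \cite{CKMTZ} (see also the journal version \cite{ZKTMC}; our theorem numbers and comments refer to the arXiv version). It divides the candidates into blocks of doubling length, combines Ottaviani's and Hoeffding's inequalities on each block, and sums separate series for the data and the noise. A second proof, using Bernstein's inequality, treats unbounded likelihood ratios. From this work we keep the idea of blaming an error either on the data or on the noise.

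The benefit of having many nearly optimal candidates is familiar from the utility analysis of the exponential mechanism \cite{MT}. Lemma~\ref{lem.main} below exploits the same phenomenon for Laplace noise. The process we maximize is known in probability as a perturbed random walk; see \cite{AG} for the tail of its maximum value.

\subsection{Our results}

\paragraph{Bounded likelihood ratios.} Theorem~\ref{thm.bounded} implies both parts of the main theorem \cite[Theorem 5]{CKMTZ}, for the same algorithm and under the same hypotheses. The proof uses no decomposition into blocks, and its only outside ingredients are Hoeffding's lemma and Ville's inequality. The last step of the original proof drops a factor equal to the error tolerance. Example~\ref{ex.gap} shows that no argument that compares distant candidates only with $k^*$ can reach the stated bound. Our proof confirms that the bound is nevertheless correct.

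\paragraph{Unbounded likelihood ratios.} A different choice of parameters in the same lemma gives Theorem~\ref{thm.general}, which implies \cite[Theorem 7]{CKMTZ} and replaces its quadratic dependence on the inverse divergence by a linear one. We do not revisit the privacy proofs or the online algorithm of \cite{CKMTZ}.

\section{Preliminaries}

This section fixes the model and states the two standard inequalities we need.

\subsection{Change-point background}

Let $P_0\ne P_1$ be probability densities with respect to a common measure, and fix $k^*\in\{1,\dots,n\}$. The data $x_1,\dots,x_n$ are independent, with $x_i\sim P_0$ for $i<k^*$ and $x_i\sim P_1$ for $i\ge k^*$. Write
\[
L(x)=\log\frac{P_1(x)}{P_0(x)},\qquad \ell(k)=\sum_{i=k}^n L(x_i).
\]
The MLE $\hat k$ is a maximizer of $\ell(k)$ over $1\le k\le n$, with ties broken arbitrarily. We use the quantities
\[
\Delta(\ell)=\sup_x L(x)-\inf_x L(x),\qquad C=\min\{D_{KL}(P_0\|P_1),\,D_{KL}(P_1\|P_0)\}.
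\]

\begin{definition}
An estimator $\tilde k$ is \emph{$(\alpha,\beta)$-accurate} if $\Pr[|\tilde k-k^*|\ge\alpha]\le\beta$, where the probability accounts for both the data and the coins of the estimator.
\end{definition}

We assume $0<\beta<1$, since there is nothing to prove otherwise. The tolerance $\alpha>0$ need not be an integer, and accuracy is preserved when it increases.

\subsection{Differential privacy background}

An algorithm is \emph{$\eps$-differentially private} if altering one data point changes the probability of every set of outputs by a factor of at most $e^\eps$ \cite{DR}. The Laplace distribution $\Lap(b)$ has density $e^{-|z|/b}/(2b)$. All we use about it is that $Z\sim\Lap(b)$ satisfies
\begin{equation}\label{eq.lap}
\Pr[Z>z]=\tfrac12e^{-z/b}\qquad\text{for } z\ge0.
\end{equation}

\subsection{Concentration inequalities}

\begin{lemma}[Hoeffding's lemma \cite{Hoeffding}]\label{lem.hoeff}
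If $Y$ takes values in an interval of length $A$, then $\E e^{\lambda Y}\le\exp(\lambda\E Y+\lambda^2A^2/8)$ for all $\lambda>0$.
\end{lemma}

\begin{lemma}[Ville's inequality \cite{Ville}]\label{lem.ville}
A nonnegative supermartingale $(M_m)_{m\ge r}$ satisfies $\Pr[M_m\ge1\text{ for some }m\ge r]\le\E M_r$.
\end{lemma}

\begin{corollary}\label{cor.walk}
Let $S_m$ be the sum of the first $m$ terms of a sequence of independent copies of $Y$. If $\E e^{\lambda(Y+s)}\le q\le1$ for some $\lambda>0$ and $s\ge0$, then for every $a>0$,
\[
\Pr[S_m\ge-sm\text{ for some }m\ge a]\le q^a.
\]
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem.ville} to $M_m=e^{\lambda(S_m+sm)}$ with $r=\lceil a\rceil$, noting that $\E M_r\le q^r\le q^a$.
\end{proof}

\section{Offline private change-point detection}

We first prove one tail bound for the noisy maximizer and then apply it under each of the two assumptions of \cite{CKMTZ}. Table~\ref{tab} compares the results. The constants $A_\delta$, $C_M$ and $H$ are defined in Section~\ref{s.relax}, where we also check that $C_M\le H\le1$.

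\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{llcc}\hline
Assumption & Source & MLE & \Offline\\ \hline
$A=\Delta(\ell)<\infty$ & \cite[Theorem 5]{CKMTZ} & $\frac{2A^2}{C^2}\log\frac{32}{3\beta}$ & $\max\big\{\frac{8A^2}{C^2}\log\frac{64}{3\beta},\frac{4A}{C\eps}\log\frac{16}{\beta}\big\}$\\
 & Theorem~\ref{thm.bounded} & $\frac{A^2}{2C^2}\log\frac2\beta$ & $\max\big\{\frac{4A^2}{C^2},\frac{4A}{C\eps}\big\}\log\frac6\beta$\\ \hline
$A=A_\delta<\infty$ & \cite[Theorem 7]{CKMTZ} & $\frac{67}{C_M^2}\log\frac{64}{3\beta}$ & $\max\big\{\frac{262}{C_M^2}\log\frac{128}{3\beta},\frac{2A}{C_M\eps}\log\frac{16}{\beta}\big\}$\\
 & Theorem~\ref{thm.general} & $\frac1H\log\frac2\beta$ & $\max\big\{\frac4H,\frac{2A}{H\eps}\big\}\log\frac6\beta$\\ \hline
\end{tabular}
\caption{Values of $\alpha$ that give $(\alpha,\beta)$-accuracy. Each of our entries is smaller than the one above it.}\label{tab}
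\end{table}

\subsection{The algorithm as a perturbed random walk}

Given privacy parameters $\eps>0$ and $\delta\ge0$, \Offline\ sets $A=\Delta(\ell)$ if $\delta=0$ and $A=A_\delta$ otherwise. It draws independent $Z_k\sim\Lap(b)$ with $b=A/\eps$ and outputs
\[
\tilde k=\operatorname*{argmax}_{1\le k\le n}\{\ell(k)+Z_k\}.
\]
For $\delta=0$ this is $\eps$-differentially private \cite[Theorem 4]{CKMTZ}, a fact we will not need.

As $m$ increases from $0$, the differences $\ell(k^*+m)-\ell(k^*)$ and $\ell(k^*-m)-\ell(k^*)$ form random walks. Their steps are distributed respectively as
\begin{equation}\label{eq.steps}
Y=-L(x)\ \text{ with }x\sim P_1\qquad\text{and}\qquad Y=L(x)\ \text{ with }x\sim P_0.
\end{equation}
Below, a condition on $Y$ is always meant to hold for both of these distributions.

If $|\hat k-k^*|\ge\alpha$, then one of the two walks is nonnegative at some time $m\ge\alpha$. Corollary~\ref{cor.walk} with $s=0$ therefore gives
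\begin{equation}\label{eq.mle}
\Pr[|\hat k-k^*|\ge\alpha]\le2q^\alpha\qquad\text{whenever }\E e^{\lambda Y}\le q\le 1\text{ for some }\lambda>0.
\end{equation}
The next lemma is the private counterpart of \eqref{eq.mle} and is the core of the proof.

\begin{lemma}\label{lem.main}
Suppose that $\lambda,s>0$ and $q\in[\frac12,1)$ satisfy $\E e^{\lambda(Y+s)}\le q$ and $e^{-s/b}\le q$. Then for every $\alpha>0$,
\[
\Pr[|\tilde k-k^*|\ge\alpha]\le6q^{\alpha/2}.
\]
\end{lemma}

\begin{proof}
We show that $\Pr[\tilde k\ge k^*+\alpha]\le3q^{\alpha/2}$; the left side is handled identically. Put $S_m=\ell(k^*+m)-\ell(k^*)$, and renumber the noise so that $Z_m$ belongs to candidate $k^*+m$. Extend the walk and the noise to all $m\ge0$ with further independent draws.

Since $q\ge\frac12$, there is a level $u\ge0$ with $\Pr[Z_0>u]=1-q$. By \eqref{eq.lap},
\begin{equation}\label{eq.level}
\Pr[Z_0>u+sm]=(1-q)e^{-sm/b}\le(1-q)q^m.
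\end{equation}
Let $J$ be the first index $j\ge0$ with $Z_j>u$. The event $\{J=j\}$ depends only on $Z_0,\dots,Z_j$. Hence $(S_{J+m}-S_J)_{m\ge1}$ is a copy of the original walk, and each $Z_{J+m}$ with $m\ge1$ has distribution $\Lap(b)$. Consider three events:
\begin{enumerate}
\item[(a)] $J\ge\alpha/2$;
\item[(b)] $S_{J+m}-S_J\ge-sm$ for some $m\ge\alpha/2$;
\item[(c)] $Z_{J+m}>u+sm$ for some $m\ge\alpha/2$.
\end{enumerate}
Each has probability at most $q^{\alpha/2}$. For (a) the probability is $q^{\lceil\alpha/2\rceil}$, for (b) use Corollary~\ref{cor.walk}, and for (c) sum \eqref{eq.level} over $m\ge\alpha/2$.

Suppose that none of the three occurs. Any candidate $k\ge k^*+\alpha$ has the form $k^*+J+m$ with $m>\alpha/2$, and
\[
S_{J+m}+Z_{J+m}<(S_J-sm)+(u+sm)<S_J+Z_J.
\]
The index $k^*+J$ lies between $k^*$ and $k$, so it is also a candidate, and it beats $k$. Thus $\tilde k<k^*+\alpha$.
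\end{proof}

\subsection{Accuracy under a uniform bound}

The main theorem now follows by choosing $s$ to be half of the guaranteed downward drift.

\begin{theorem}\label{thm.bounded}
Suppose that $A=\Delta(\ell)<\infty$. For every $n$ and $k^*$, the MLE is $(\alpha,\beta)$-accurate with
\[
\alpha=\frac{A^2}{2C^2}\log\frac2\beta.
\]
For every $\eps>0$, \Offline\ with $\delta=0$ is $(\alpha,\beta)$-accurate with
\[
\alpha=\max\left\{\frac{4A^2}{C^2},\frac{4A}{C\eps}\right\}\log\frac6\beta.
\]
\end{theorem}

\begin{proof}
Both steps in \eqref{eq.steps} have mean at most $-C$ and lie in an interval of length $A$. For $0\le s<C$, Lemma~\ref{lem.hoeff} with $\lambda=4(C-s)/A^2$ gives
\[
\E e^{\lambda(Y+s)}\le\exp\big(-2(C-s)^2/A^2\big).
\]
For the MLE, take $s=0$. Then \eqref{eq.mle} bounds the failure probability by $2\exp(-2\alpha C^2/A^2)=\beta$.

For \Offline, take $s=C/2$ and
\[
q=\exp\left(-\min\left\{\frac{C^2}{2A^2},\frac{C\eps}{2A}\right\}\right),
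\]
so that $\E e^{\lambda(Y+s)}\le q$ and $e^{-s/b}\le q$. The means of $L$ under $P_1$ and $P_0$ differ by at least $2C$ and at most $A$, so $q\ge e^{-1/8}>\frac12$. Lemma~\ref{lem.main} bounds the failure probability by $6q^{\alpha/2}=\beta$.
\end{proof}

The proof is complete. We add an explanation of why $k^*$ had to be replaced by $k^*+J$. The proof of \cite[Theorem 5]{CKMTZ} compares every candidate with $k^*$ and bounds the contribution of the noise by $8\alpha\exp(-\alpha C\eps/(4A))$. This needs to be at most $\beta/2$, but at $\alpha=\frac{4A}{C\eps}\log\frac{16}\beta$ it equals $\alpha\beta/2$. Sharper estimates of the same event cannot remove the loss.

\begin{example}\label{ex.gap}
Fix $P_0,P_1$ and $\beta$, let $\eps\to0$, and take $\alpha=\frac{4A}{C\eps}\log\frac{16}\beta$ and $n\ge k^*+2\alpha$. Since $|L|\le A$, every $k\in[k^*+\alpha,k^*+2\alpha]$ satisfies $\ell(k)-\ell(k^*)\ge-2\alpha A$, and $2\alpha A$ is a fixed multiple of $b$. The number of these $k$ tends to infinity, so the maximum of $(Z_k-Z_{k^*})/b$ over them tends to infinity in probability. Hence, with probability tending to one, some candidate at distance at least $\alpha$ has a higher noisy score than $k^*$.
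\end{example}

\subsection{Removing the uniform bound}\label{s.relax}

For $\delta>0$ the algorithm calibrates its noise to
\[
A_\delta=\inf\Big\{t\ge0:\ \max_{i=0,1}\Pr_{x\sim P_i}\big[2|L(x)|>t\big]<\delta/2\Big\}.
\]
For accuracy it matters only that this is a finite constant.\footnote{If $L$ takes infinite values, read $\ell(k)$ as $\sum_{i<k}\log P_0(x_i)+\sum_{i\ge k}\log P_1(x_i)$. When all terms are finite, this changes $\ell$ by an amount that does not depend on $k$. The steps \eqref{eq.steps} may now equal $-\infty$. The proofs still apply, with $e^{-\infty}=0$ and with $S_{J+m}-S_J$ read as the sum of the $m$ steps after $J$, because a candidate with score $-\infty$ always loses to $k^*$.} With $M=(P_0+P_1)/2$, define
\[
H=1-\int\sqrt{P_0P_1},\qquad C_M=\min_{i=0,1}D_{KL}(P_i\|M).
\]
Thus $H\in(0,1]$ is the squared Hellinger distance, and $C_M$ is the divergence used in \cite{CKMTZ}.

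\begin{theorem}\label{thm.general}
For all $P_0\ne P_1$ and every $n$ and $k^*$, the MLE is $(\alpha,\beta)$-accurate with $\alpha=\frac1H\log\frac2\beta$. If $\eps,\delta>0$ and $A=A_\delta<\infty$, then \Offline\ is $(\alpha,\beta)$-accurate with
\[
\alpha=\max\left\{\frac4H,\frac{2A}{H\eps}\right\}\log\frac6\beta.
\]
Moreover $C_M\le H$, so both statements remain true with $C_M$ in place of $H$.
\end{theorem}

\begin{proof}
Both steps satisfy $\E e^{Y/2}=\int\sqrt{P_0P_1}\le e^{-H}$. The claim for the MLE follows from \eqref{eq.mle}, and it also covers the noiseless case $A=0$. For $A>0$, apply Lemma~\ref{lem.main} with
\[
\lambda=\tfrac12,\qquad s=H,\qquad q=\exp(-\min\{H/2,\,H\eps/A\})\ge e^{-1/2}>\tfrac12.
\]
The failure probability is at most $6q^{\alpha/2}=\beta$.

The last claim is the known comparison between the Jensen--Shannon divergence and the Hellinger distance (see \cite{Topsoe}), which we verify for completeness. For $|t|\le1$,
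\[
(1+t)\log(1+t)+(1-t)\log(1-t)\le2\big(1-\sqrt{1-t^2}\big),
\]
because both sides vanish at $0$ together with their first derivatives, and their second derivatives satisfy $2(1-t^2)^{-1}\le2(1-t^2)^{-3/2}$ on $(-1,1)$. Substituting $t=(P_1-P_0)/(P_1+P_0)$ and integrating against $M$ gives $D_{KL}(P_1\|M)+D_{KL}(P_0\|M)\le2H$. Hence $C_M\le H$.
\end{proof}

\end{document}
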